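\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}[1]{e^{2\pi i #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spectral unions of four intervals: a short proof]{A short proof that spectral unions of four intervals tile the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Bell's theorem that a spectral union of four bounded intervals tiles the real line by translations. Apart from the periodicity of spectra, the proof is self-contained. It uses the principal minors of one finite unitary matrix, the minimum principle in the disc, and a count of digits.
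\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fuglede conjectured that a bounded measurable set in Euclidean space has an orthogonal basis of exponentials exactly when it tiles by translations, and he proved this when the frequencies or the translations form a lattice \cite{fuglede}. \L aba verified the conjecture for two intervals on the line \cite{laba}. For three intervals, the implication from tiling to spectrality is due to Bose, Anil Kumar, Krishnan and Madan \cite{bakm}, and the converse to Shi \cite{shi}. Bell then obtained the following theorem \cite[Theorem~1.1]{bell4}, which he has since extended to five intervals \cite{bell5}.

\begin{theorem}
\label{thm:main}
Suppose that a bounded measurable set \(\Omega\subset\R\) agrees almost everywhere with a union of four bounded intervals and is spectral. Then \(\Omega\) tiles \(\R\) by translations.
\end{theorem}

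We give a short proof of Theorem~\ref{thm:main}. The only result on spectral sets that it quotes is the periodicity of spectra. The intervals may overlap or be empty, and the cases of two and three intervals are proved along with the rest.

The plan is Bell's. After scaling, the spectrum consists of \(k\) cosets of its group of periods \(\Z\), and almost every fiber \(\{a\in\Z:x+a\in\Omega\}\) forms a spectral pair with one set \(Z\) of \(k\) points on the unit circle. One shows that \(k\le4\), and then finds a tiling complement common to all the fibers. In \cite{bell4} the bound comes from a self-adjoint realization of the derivative on \(\Omega\), its secular determinant, a uniqueness principle for exponential polynomials, and a classification of subset sums of the lengths. Two proportions of the lengths then need their own analysis of the boundary unitary. One of them also needs the rationality theorem of Fu and Song \cite{fu-song} and the classification of vanishing sums of roots of unity \cite{mann,poonen-rubinstein}. The sequel \cite{bell5} treats such exceptions together, by noting that a fiber with more points than there are intervals contains two consecutive integers. We use that observation. The proof in \cite{bell5} still relies on the secular determinant, on rationality, and on the classification of vanishing sums.

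The present proof needs none of these three tools. First, we pass to one fiber before doing anything else. Multiplication by \(z\) on \(\C^Z\) is then a \(k\times k\) unitary matrix whose resolvent has constant diagonal, and Cramer's rule gives a finite form of the cofactor identity of Shi and Bell \cite[Theorem~4.1]{bell4}. A small part of Bell's classification \cite[Theorem~4.4]{bell4}, which we prove in a paragraph, yields \(k\le6\).

Second, we exclude \(k=5\) and \(k=6\) by showing that the seventh and eleventh power sums of \(Z\) would vanish. For this we need to know that the Galois conjugates of \(Z\) lie on the unit circle. This fact is the main step of Fu and Song, who prove it with a positive definite hyperbolic kernel. Li and Shi extend their method to weak tilings, and also express it through the minimum principle on a strip \cite{li-shi}. We obtain the fact in a few lines from one harmonic polynomial on the disc.

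Third, for \(k\le4\) a common complement is known to exist by a theorem of Dutkay and Haussermann \cite{dutkay-haussermann}; see also \cite[Section~5]{bell4}. We construct it by a single counting argument for \(k=2,3,4\), without describing the Hadamard matrices of these orders.

Section~\ref{sec:fibers} sets up the fibers. Section~\ref{sec:size} proves that \(k\le6\), and Section~\ref{sec:fivesix} lowers the bound to \(4\). Section~\ref{sec:complement} constructs the complement, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains two remarks on the scope of the method.

\section{Periodicity and the fibers}
\label{sec:fibers}

Let \(\Omega\subset\R\) be bounded and measurable, with \(|\Omega|>0\), and write \(\widehat f(\xi)=\int f(x)e^{-2\pi i\xi x}\,dx\).

\begin{definition}
A \emph{spectrum} of \(\Omega\) is a set \(\Lambda\subset\R\) for which the functions \(|\Omega|^{-1/2}\ex{\lambda x}\), \(\lambda\in\Lambda\), form an orthonormal basis of \(L^2(\Omega)\). We call \(\Omega\) \emph{spectral} if it has a spectrum. It \emph{tiles \(\R\) by translations} if there is a countable set \(B\subset\R\) such that almost every real number lies in exactly one of the sets \(\Omega+b\), \(b\in B\).
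\end{definition}

\begin{definition}
Let \(A\subset\Z\) and \(Z\subset\{z\in\C:|z|=1\}\) have \(k\ge1\) elements each. We call \((A,Z)\) a \emph{spectral pair of size \(k\)} if the matrix \(k^{-1/2}(z^a)_{z\in Z,\,a\in A}\) is unitary. The set \(Z\) is \emph{aperiodic} if \(\omega Z=Z\) only for \(\omega=1\). A \emph{run} of \(A\) is a maximal set of consecutive integers in \(A\).
\end{definition}

Write \(p_m=\sum_{z\in Z}z^m\) for the power sums of \(Z\), and \(e_m\) for its elementary symmetric functions, with \(e_0=1\) and \(e_m=0\) for \(m>k\). In a spectral pair, orthogonality of the columns and of the rows gives
\begin{equation}
\label{eq:orth}
p_{a-b}=0\quad(a\ne b\text{ in }A),\qquad
\sum_{a\in A}(z/z')^a=0\quad(z\ne z'\text{ in }Z).
\end{equation}
The elementary symmetric functions of any \(k\) numbers of modulus one satisfy
\begin{equation}
\label{eq:sym}
|e_k|=1,\qquad e_{k-m}=e_k\,\overline{e_m}\quad(0\le m\le k).
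\end{equation}
If \(\prod_{z\in Z}(1-zt)\) is a polynomial in \(t^d\), then \(Z\) is invariant under multiplication by the \(d\)th roots of unity. Hence an aperiodic set satisfies
\begin{equation}
\label{eq:gcd}
\gcd\{m:e_m\ne0\}=1.
\end{equation}

We quote the periodicity theorem of Bose and Madan \cite{bose-madan}. Other proofs are given in \cite{kolountzakis,iosevich-kolountzakis}.

\begin{theorem}
\label{thm:periodic}
If \(\Lambda\) is a spectrum of a finite union of bounded intervals, then \(\Lambda+\tau=\Lambda\) for some \(\tau>0\).
\end{theorem}

Let \(\Omega\) be such a union, with spectrum \(\Lambda\). The function \(\widehat{1_\Omega}\) is nonzero near the origin and vanishes at the nonzero differences of \(\Lambda\). So the points of \(\Lambda\) are uniformly separated, and \(\Lambda\) has a least positive period. After dilating \(\Omega\) we may assume that this period is \(1\). Then \(\Lambda=S+\Z\) for a finite set \(S\subset[0,1)\), and
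\[
Z=\{\ex{s}:s\in S\}
\]
is aperiodic. Put \(k=|Z|\). The \emph{fiber} of \(\Omega\) at \(x\in[0,1)\) is the set \(A_x=\{a\in\Z:x+a\in\Omega\}\). The next lemma is standard; see \cite{dutkay-jorgensen} and \cite[Theorem~2.5]{bell4}.

\begin{lemma}
\label{lem:fiber}
For almost every \(x\in[0,1)\), the pair \((A_x,Z)\) is a spectral pair.
\end{lemma}

\begin{proof}
Only finitely many sets occur as fibers. Let \(A\) be a nonempty one for which \(X=\{x\in[0,1):A_x=A\}\) has positive measure. Given \(c\in\C^A\), put \(f=\sum_{a\in A}\overline{c_a}\,1_{X+a}\in L^2(\Omega)\). For \(s\in S\), \(z=\ex{s}\) and \(n\in\Z\) we have
\[
|\widehat f(s+n)|=|\widehat{1_X}(s+n)|\,\Bigl|\sum_{a\in A}c_az^a\Bigr|,
\]
and \(\sum_n|\widehat{1_X}(s+n)|^2=|X|\) by Parseval's identity on \([0,1)\). The identity \(\sum_{\lambda\in\Lambda}|\widehat f(\lambda)|^2=|\Omega|\,\|f\|^2\) therefore becomes
\[
\sum_{z\in Z}\Bigl|\sum_{a\in A}c_az^a\Bigr|^2=|\Omega|\sum_{a\in A}|c_a|^2 .
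\]
Thus the vectors \((z^a)_{z\in Z}\), \(a\in A\), are orthogonal, with squared norm \(|\Omega|\). It follows that \(|\Omega|=k\) and \(|A|\le k\). Since \(\int_0^1|A_x|\,dx=|\Omega|=k\), almost every fiber has exactly \(k\) elements.
\end{proof}

\section{The size of a fiber}
\label{sec:size}

In this section \((A,Z)\) is a spectral pair of size \(k\), and \(R_1,\dots,R_n\) are the runs of \(A\), of lengths \(\ell_j=|R_j|\). An \emph{\(m\)-block} is a set \(J\subset\{1,\dots,n\}\) with \(\sum_{j\in J}\ell_j=m\).

\begin{lemma}
\label{lem:weights}
If \(m\ge1\) and \(e_m\ne0\), then the \(m\)-blocks can be given complex weights so that, for every index \(j\), the blocks containing \(j\) have total weight \(1\). In particular, \(m\) is a sum of run lengths.
\end{lemma}

\begin{proof}
Let \(W=k^{-1/2}(z^a)_{z\in Z,\,a\in A}\) and \(T=W^*\operatorname{diag}(z)_{z\in Z}\,W\). The matrix \(T\) is unitary, with entries \(T_{ab}=p_{b+1-a}/k\) for \(a,b\in A\). Writing \(T[I]\) for its principal minor on \(I\subset A\), we have
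\[
\sum_{I\subset A}T[I]\,t^{|I|}=\det(1+tT)=\sum_m e_mt^m .
\]
All entries of \(W\) have modulus \(k^{-1/2}\). So for \(|t|<1\), every diagonal entry of \((1+tT)^{-1}\) equals \(k^{-1}\sum_{z\in Z}(1+tz)^{-1}\). By Cramer's rule, the cofactor \(\sum_{I\not\ni a}T[I]\,t^{|I|}\) is the same for all \(a\in A\). Hence the left side of
\begin{equation}
\label{eq:minors}
\sum_{I\ni a,\ |I|=m}T[I]=\frac{me_m}{k}
\end{equation}
does not depend on \(a\), and summing over \(a\) gives the value on the right.

If \(a\) and \(a+1\) both lie in \(A\), then \(T_{a+1,a}=1\). By unitarity this is the only nonzero entry in its row and in its column, so \(T[I]=0\) whenever \(I\) contains exactly one of \(a\) and \(a+1\). Thus only unions of runs contribute to \eqref{eq:minors}. Give the block \(J\) the weight \(T[\bigcup_{j\in J}R_j]\) divided by \(me_m/k\).
\end{proof}

\begin{lemma}
\label{lem:blocks}
Suppose that \(n\le4\), that \(0<m<k/2\), and that \(e_m\ne0\). Then either \(k=3m\), or the run lengths are proportional, in some order, to \((1,1,1,1)\) or \((1,1,1,2)\).
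\end{lemma}

\begin{proof}
Weight the \(m\)-blocks as in Lemma~\ref{lem:weights}. Every index lies in a block, and no block contains another. No two blocks cover all the indices, because \(2m<k\). If the blocks are pairwise disjoint, they therefore partition the indices into three parts, so that \(k=3m\), or into four singletons of equal length.

Otherwise two distinct blocks meet. Their union has at most three elements, so we may take them to be \(\{1,2\}\) and \(\{1,3\}\), with \(n=4\). The only other candidates for blocks are then \(\{2,3\}\), \(\{1,4\}\) and \(\{4\}\). Exactly one of the last two is a block, and its weight is \(1\). If \(\{2,3\}\) were not a block, then \(\{1,2\}\) and \(\{1,3\}\) would also have weight \(1\), and the blocks containing the index \(1\) would have total weight \(2\) or \(3\). So \(\{2,3\}\) is a block, and \(\ell_1=\ell_2=\ell_3=m/2\). It covers all the indices together with \(\{1,4\}\), so the remaining block is \(\{4\}\), and \(\ell_4=m\).
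\end{proof}

\begin{proposition}
\label{prop:six}
If \(Z\) is aperiodic and \(A\) has at most four runs, then \(k\le6\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weights} and \eqref{eq:gcd}, the run lengths have greatest common divisor \(1\). If they are proportional to \((1,1,1,1)\) or \((1,1,1,2)\) in some order, then \(k\le5\). If not, Lemma~\ref{lem:blocks} and \eqref{eq:sym} show that every \(m\) with \(e_m\ne0\) lies in \(\{0,k/3,k/2,2k/3,k\}\). Then \(k\) divides \(6m\) for all these \(m\), and so \(k\) divides \(6\) by \eqref{eq:gcd}.
\end{proof}

\section{Fibers with five or six points}
\label{sec:fivesix}

Multiplying \(Z\) by a number \(\omega\) of modulus one preserves spectral pairs and aperiodicity, and it multiplies \(p_m\) and \(e_m\) by \(\omega^m\). We use such rotations freely.

The statement of the first lemma is due to Fu and Song \cite{fu-song}. Our proof tests the power sums against a nonnegative trigonometric polynomial, a familiar device in Tur\'an's method \cite[Chapter~5]{montgomery}.

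\begin{lemma}
\label{lem:conjugates}
Let \((A,Z)\) be a spectral pair of size \(k\) with \(1\in Z\). Then every \(z\in Z\) is an algebraic integer, and \(|\sigma(z)|=1\) for every field embedding \(\sigma\colon\Q(Z)\to\C\).
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, each \(z\ne1\) in \(Z\) is a root of the monic polynomial \(\sum_{a\in A}X^{a-\min A}\). Divide the numbers \(\sigma(z)\), \(z\in Z\), by one of largest modulus. This gives points \(w_1=1,w_2,\dots,w_k\) of the closed unit disc, and \eqref{eq:orth} implies that \(\sum_jw_j^{a-b}=0\) for \(a>b\) in \(A\). The harmonic polynomial
\[
u(w)=k+2\operatorname{Re}\sum_{a,b\in A,\ a>b}w^{a-b}
\]
equals \(|\sum_{a\in A}w^a|^2\) on the unit circle, and \(u(0)=k\). By the minimum principle, \(u\) is nonnegative on the closed disc and positive in its interior. But
\[
u(w_1)+\dots+u(w_k)=k^2=u(1)=u(w_1).
\]
Hence \(w_2,\dots,w_k\) are zeros of \(u\), and they lie on the unit circle. All the \(\sigma(z)\) therefore have the same modulus as \(\sigma(1)=1\).
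\end{proof}

The next lemma uses the congruence that underlies Tijdeman's dilation theorem for tilings \cite{tijdeman}.

\begin{lemma}
\label{lem:primes}
Let \((A,Z)\) be a spectral pair of size \(k\) with \(p_1=0\). Then \(p_q=0\) for every prime \(q>k\).
\end{lemma}

\begin{proof}
Rotate \(Z\) so that \(1\in Z\). By the multinomial theorem, \(p_q/q=(p_q-p_1^q)/q\) is a polynomial with integer coefficients in the elements of \(Z\). By Lemma~\ref{lem:conjugates} it is an algebraic integer whose conjugates all have modulus at most \(k/q<1\). Its norm is an integer of modulus less than \(1\), so \(p_q=0\).
\end{proof}

The following statement was proved in \cite[Lemma~6.4]{bell4} for \(k=6\), and for all \(2\le k\le11\) in \cite[Theorem~D]{bell5}, by means of vanishing sums of roots of unity.

\begin{proposition}
\label{prop:consecutive}
Let \((A,Z)\) be a spectral pair of size \(k\in\{5,6\}\), with \(Z\) aperiodic. Then \(A\) does not contain two consecutive integers.
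\end{proposition}

\begin{proof}
Note first that if a ratio of two elements of \(Z\) is a root of unity of prime order \(r\), then \(r\) divides \(k\). Indeed, by \eqref{eq:orth} the irreducible polynomial \(1+X+\dots+X^{r-1}\) divides \(\sum_{a\in A}X^{a-\min A}\) in \(\Z[X]\), and we may set \(X=1\).

Suppose that \(A\) contains two consecutive integers. Then \(e_1=p_1=0\) by \eqref{eq:orth}, \(e_{k-1}=0\) by \eqref{eq:sym}, and \(p_7=p_{11}=0\) by Lemma~\ref{lem:primes}. Neither \(e_2\) nor \(e_3\) vanishes, by \eqref{eq:sym} and \eqref{eq:gcd}. Put
\[
F(t)=\prod_{z\in Z}(1-zt)=1+e_2t^2-e_3t^3+e_4t^4-e_5t^5+e_6t^6 .
\]
The coefficient of \(t^7\) in \(-\log F(t)=\sum_{m\ge1}p_mt^m/m\) gives
\begin{equation}
\label{eq:seven}
e_2^2e_3-e_2e_5-e_3e_4=0 .
\end{equation}

If \(k=5\), then \(e_4=e_6=0\), and \eqref{eq:seven} gives \(e_5=e_2e_3\). Thus \(F(t)=(1+e_2t^2)(1-e_3t^3)\). Two elements of \(Z\) have ratio \(-1\), which is impossible because \(2\nmid5\).

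If \(k=6\), then \(e_5=0\), and \eqref{eq:seven} gives \(e_4=e_2^2\). Since \(e_4=e_6\overline{e_2}\), we get \(|e_2|=1\). Rotate \(Z\) so that \(e_2=1\). Then \(e_4=e_6=1\), and \(F=G-e_3t^3\) with \(G=1+t^2+t^4+t^6\). Hence
\[
-\log F=-\log G+\sum_{j\ge1}\frac{e_3^j\,t^{3j}}{j\,G^j},
\qquad
\frac1G=\frac{1-t^2}{1-t^8}=1-t^2+t^8-\cdots .
\]
Only the terms \(j=1\) and \(j=3\) contribute to the coefficient of \(t^{11}\), which is \(e_3-e_3^3\). So \(e_3=\pm1\), and after replacing \(Z\) by \(-Z\) if necessary, \(e_3=-1\). Now
\[
F(t)=1+t^2+t^3+t^4+t^6=(1-t+t^2)(1+t+t^2+t^3+t^4).
\]
Thus \(Z\) contains the primitive fifth roots of unity. The ratio of two of them has order \(5\), which is impossible because \(5\nmid6\).
\end{proof}

\begin{corollary}
\label{cor:four}
Let \((A,Z)\) be a spectral pair of size \(k\). If \(Z\) is aperiodic and \(A\) has at most four runs, then \(k\le4\).
\end{corollary}

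\begin{proof}
Proposition~\ref{prop:six} gives \(k\le6\). If \(k\) were \(5\) or \(6\), some run would have at least two elements, contrary to Proposition~\ref{prop:consecutive}.
\end{proof}

\section{A common complement for at most four cosets}
\label{sec:complement}

For a prime \(r\) and an integer \(m\ne0\), let \(v_r(m)\) be the exponent of \(r\) in \(m\). We write \(A\oplus B=\Z\) if the sets \(a+B\), \(a\in A\), partition \(\Z\).

\begin{lemma}
\label{lem:valuations}
Let \(Z\) consist of \(k\in\{2,3,4\}\) points of the unit circle, and let \(r\) be the prime dividing \(k\). Then \(V=\{v_r(m):m\ge1,\ p_m=0\}\) is finite, and \(r^{|V|}\le k\).
\end{lemma}

\begin{proof}
If \(p_m=0\), then the coefficients of \(t\) and \(t^{k-1}\) in \(\prod_{z\in Z}(1-z^mt)\) vanish, by \eqref{eq:sym} applied to the numbers \(z^m\). As \(k\le4\), this product is a polynomial in \(t^r\). So the set \(\{z^m:z\in Z\}\) is invariant under multiplication by the \(r\)th roots of unity.

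Take distinct \(\nu_1,\dots,\nu_d\in V\), and choose \(m_i=r^{\nu_i}u_i\ge1\) with \(r\nmid u_i\) and \(p_{m_i}=0\). Put \(M=u_1\cdots u_d\), and for \(\nu\ge0\) put \(Z_\nu=\{z^{Mr^\nu}:z\in Z\}\). The \(r\)th power map sends \(Z_\nu\) onto \(Z_{\nu+1}\), so \(|Z_\nu|\ge|Z_{\nu+1}|\). The set \(Z_{\nu_i}\) arises from \(\{z^{m_i}:z\in Z\}\) by raising to the power \(M/u_i\), which is prime to \(r\). It is therefore also invariant under the \(r\)th roots of unity, and \(|Z_{\nu_i}|=r|Z_{\nu_i+1}|\). Hence \(k\ge|Z_0|\ge r^d\).
\end{proof}

The next statement is the case \(k\le4\) of the theorem of Dutkay and Haussermann \cite{dutkay-haussermann}. The set \(B\) in its proof is the usual complement for tiles of prime power size \cite{newman,coven-meyerowitz}.

\begin{proposition}
\label{prop:complement}
Let \(Z\) consist of \(k\le4\) points of the unit circle. There is a set \(B\subset\Z\) such that \(A\oplus B=\Z\) whenever \((A,Z)\) is a spectral pair.
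\end{proposition}

\begin{proof}
For \(k=1\) take \(B=\Z\). Otherwise let \(r\) and \(V\) be as in Lemma~\ref{lem:valuations}, and let \(B\) consist of the integers whose base-\(r\) digits vanish in the positions of \(V\):
\[
B=\{b\in\Z:\lfloor b/r^\nu\rfloor\equiv0\ (\mathrm{mod}\ r)\text{ for all }\nu\in V\}.
\]
This set is periodic, with density \(r^{-|V|}\ge1/k\). Two distinct integers \(b,b'\) have different digits in position \(v_r(b-b')\), so no nonzero difference of \(B\) has its valuation in \(V\). By \eqref{eq:orth}, every nonzero difference of \(A\) does. The \(k\) translates \(a+B\), \(a\in A\), are therefore disjoint. Their union is periodic and has density at least \(1\), so it is \(\Z\).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both properties are unchanged by null sets and by dilations. We may therefore assume that \(\Omega\) is a union of four bounded intervals and, by Theorem~\ref{thm:periodic}, that it has a spectrum of least period \(1\). Let \(Z\), \(k\) and \(A_x\) be as in Section~\ref{sec:fibers}. The set \(Z\) is aperiodic, and \((A_x,Z)\) is a spectral pair for almost every \(x\in[0,1)\), by Lemma~\ref{lem:fiber}.

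Each interval contributes a set of consecutive integers, possibly empty, to \(A_x\). So every fiber has at most four runs, and Corollary~\ref{cor:four} gives \(k\le4\). By Proposition~\ref{prop:complement}, one set \(B\subset\Z\) satisfies \(A_x\oplus B=\Z\) for almost every \(x\in[0,1)\). For such \(x\) and any \(n\in\Z\), there is exactly one \(b\in B\) with \(n-b\in A_x\), that is, with \(x+n\in\Omega+b\). Thus the translates \(\Omega+b\), \(b\in B\), tile \(\R\).
\end{proof}

\section{Remarks}
\label{sec:remarks}

\begin{remark}
Lemma~\ref{lem:conjugates} holds for every \(k\). By Kronecker's theorem, an algebraic integer whose conjugates all have modulus one is a root of unity. The lemma therefore also gives a short proof of the rationality theorem \cite[Theorem~1.2]{fu-song}: in a spectral pair \((A,Z)\) with \(1\in Z\), every element of \(Z\) is a root of unity. This consequence was not needed above.
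\end{remark}

\begin{remark}
Lemmas~\ref{lem:weights} and~\ref{lem:primes} hold for any number of runs. The restriction to four is used in Lemma~\ref{lem:blocks}, and it keeps \(k\) in the range covered by Propositions~\ref{prop:consecutive} and~\ref{prop:complement}. We do not reprove the five-interval theorem of \cite{bell5}, or the results of \cite{bell4} on six complex numbers and on weak tilings, which are independent of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
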